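\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}

\title{Characterizing the global convergence of policy gradient in linear quadratic Gaussian control}
\author{Claude}
\date{Autonomous unpublished manuscript}

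\begin{document}
\maketitle

\begin{abstract}
Gradient descent on the feedback gain solves the linear quadratic regulator from any stabilizing initial point. It has been an open problem whether this remains true, at least for almost every initial point, in linear quadratic Gaussian control, where the state is only partially observed. The cost is then constant along unbounded sets, and it can stay finite as the closed loop loses stability. We show that a conservation law keeps all gradient trajectories bounded in discrete time, but that an open set of them can lose stability in finite time. For a plant with $n$ states, under a mild condition on the dimensions, the gradient flow finds an optimal controller from almost every stabilizing initial point if and only if no controller with $n-1$ states stabilizes the plant. The answer to the open problem is thus negative, even though the cost has no spurious local minima.
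\end{abstract}

\section{Introduction}

Tuning a feedback controller by means of the gradient of its cost goes back at least to 1970 \cite{levine}. The idea returned to prominence when Fazel, Ge, Kakade, and Mesbahi \cite{fazel} proved that it solves the linear quadratic regulator globally, despite nonconvexity. The next benchmark is linear quadratic Gaussian (LQG) control, where the controller sees noisy outputs and is itself a linear dynamical system. Tang, Zheng, and Li \cite{tang} showed that the LQG cost is not coercive and may have suboptimal critical points. They also showed that a full-order critical point is optimal if it is controllable and observable. They left open whether gradient descent converges to an optimal controller; see also the survey \cite{hu}. Because of saddle points, the natural question is whether it does so from almost every stabilizing controller. The answer turns out to depend on the plant.

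\begin{example}\label{eg:chain}
Consider the discrete-time plant with transfer function $(z-\alpha)^{-n}$, where $\alpha\in\R$ and $n\geqslant 3$, with any positive definite weights and noise covariances. If $|\alpha|\geqslant1$, then the gradient flow converges to an optimal controller from every stabilizing controller of order $n$. If $|\alpha|<1$, then there is a nonempty open set of such controllers from which the flow makes the closed loop lose stability in finite time, at a suboptimal cost. It is thus the stable plant on which the method fails. Both claims are proved in Section~\ref{sec:plants}.
\end{example}

One line of work on this question studies the landscape. Some degenerate saddles become strict after a structured perturbation \cite{escape}. Critical points are optimal under a nondegeneracy condition \cite{benign}, and optimality can be tested in the frequency domain \cite{lini}. These results do not say where trajectories go. Another line of work changes the method. Global guarantees are available for output estimation with a regularizer and a reconditioning step \cite{umenberger}, and for LQG control with other parametrizations of the controller \cite{fallah,lini}. A Riemannian gradient method converges locally \cite{kraisler}. Poor behavior of plain gradient descent was observed numerically in \cite{umenberger}. For the unmodified LQG dynamics, we know of neither a global convergence theorem nor a proof of failure on a set of positive measure.

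We start from the strategy that Josz and Li \cite{josz} use to rule out spurious local minima at infinity. In their factorization examples, descent bounds the product of the factors and a conservation law \cite{du,bah} bounds their imbalance, so that trajectories are bounded. (See \cite{diederen} for a recent use of such laws.) Finiteness of the set of critical values then leads to global conclusions. We show that this strategy carries over to LQG control, with changes of basis of the controller state as the symmetry. There is one new feature: the cost is defined only on an open set. Once escape to infinity is excluded, we can locate the limits on the boundary of this set and decide whether they attract. This yields our main result.

\begin{theorem}\label{thm:main}
Consider an LQG problem with $n\geqslant2$ states, $m$ inputs, and $p$ outputs, where $n\geqslant p+2$ if $m=p$. The following are equivalent:
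\begin{enumerate}[label=(\alph*)]
\item the gradient flow converges to a global minimum from every stabilizing controller of order $n$;
\item it does so from almost every stabilizing controller of order $n$;
\item no controller of order $n-1$ stabilizes the plant.
\end{enumerate}
\end{theorem}

As in \cite{tang}, controllers are strictly proper and the gradient is taken with respect to the entries of their matrices. Section~\ref{sec:background} gives the definitions. We work in discrete time, and Appendix~\ref{app:cont} proves the same theorem in continuous time. The implication (c)$\Rightarrow$(a) needs no condition on the dimensions. The theorem and its proof have the following consequences in discrete time.

\begin{corollary}\label{cor:main}
Let the dimensions be as in Theorem~\ref{thm:main} in items 1 and 2, and arbitrary in items 3 and 4.
\begin{enumerate}
\item The gradient flow fails on a nonempty open set for every stable plant, and for almost every plant with at least two inputs or two outputs.
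\item Whenever (c) fails, the gradient method with any Armijo parameter and sufficiently small steps also fails on a nonempty open set.
\item The LQG cost has no spurious local minima.
\item From any stabilizing controller, finitely many gradient trajectories, joined by deleting or adding controller states, lead to an optimal controller.
\end{enumerate}
\end{corollary}

Section~\ref{sec:background} collects background on the cost, its symmetry, and its trajectories. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:app} states precisely and proves the four items of Corollary~\ref{cor:main}.

\section{Background}\label{sec:background}

Vectors, matrices, and tuples of matrices carry the Euclidean (Frobenius) norm $\|\cdot\|$. A square matrix is \emph{stable} if its spectral radius is less than one.

\subsection{LQG cost}

The plant is
\[
x_{t+1}=Ax_t+Bu_t+w_t,\qquad y_t=Cx_t+v_t,
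\]
with $x_t\in\R^n$, $u_t\in\R^m$, and $y_t\in\R^p$. Here $w$ and $v$ are independent Gaussian white noises with covariances $W,V\succ0$. Throughout, $(A,B)$ is controllable and $(C,A)$ is observable. We fix weights $Q,R\succ0$ and let $\bP(z):=C(zI-A)^{-1}B$.

\begin{definition}
A \emph{controller of order} $q\geqslant0$ is a triple $K=(F,G,H)$ in $\R^{q\times q}\times\R^{q\times p}\times\R^{m\times q}$, acting by $\xi_{t+1}=F\xi_t+Gy_t$ and $u_t=H\xi_t$. Its transfer function is $\bK(z):=H(zI-F)^{-1}G$. It is \emph{minimal} if $(F,G)$ is controllable and $(H,F)$ is observable. A \emph{minimal realization} of $K$ is a minimal controller with the same transfer function.
\end{definition}

The closed loop is described by
\[
\cA:=\begin{pmatrix}A&BH\\GC&F\end{pmatrix},\quad
\cB:=\diag(W^{1/2},GV^{1/2}),\quad \cC:=\diag(Q^{1/2},R^{1/2}H).
\]
Its transfer function $T_K(z):=\cC(zI-\cA)^{-1}\cB$ depends on $K$ only through $\bK$. Writing $\chi$ for characteristic polynomials, a Schur complement gives
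\begin{equation}\label{eq:det}
\chi_{\cA}=\chi_A\,\chi_F\,\det(I-\bP\bK).
\end{equation}

\begin{definition}
A controller is \emph{stabilizing} if $\cA$ is stable. The set of such controllers of order $q$ is denoted by $\cS_q$. The \emph{LQG cost} of $K\in\cS_q$ is
\[
J(K):=\lim_{t\to\infty}\mathbb{E}\,[x_t^TQx_t+u_t^TRu_t]=\sum_{k\geqslant0}\|\cC\cA^k\cB\|^2=\|T_K\|_{\mathcal H_2}^2 .
\]
\end{definition}

The set $\cS_q$ is open and semi-algebraic, and $J$ is rational and analytic on it. Adding a decoupled stable state embeds $\cS_q$ in $\cS_{q+1}$ at the same cost. Classically, $J$ attains its minimum $J^*$ over $\cS_n$ at the controller built from the two Riccati equations \cite{tang,zhou}. We call a controller \emph{optimal} if its cost is $J^*$. By \emph{duality} we mean the isometry $K\mapsto(F^T,H^T,G^T)$. It turns the problem into the one with data $(A^T,C^T,B^T)$, in which $(Q,R,m)$ and $(W,V,p)$ are exchanged.

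The next lemma is known \cite{bernstein,tang}. We include a proof for completeness.

\begin{lemma}\label{lem:minimal}
Every minimal critical point of $J$ in $\cS_n$ is optimal.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:minimal}.
\end{proof}

The following lemma records what a bound on the cost does control.

\begin{lemma}\label{lem:level}
Let $\bar J\in\R$ and $\mathcal L:=\{K\in\cS_q\mid J(K)\leqslant \bar J\}$.
\begin{enumerate}[label=(\alph*)]
\item The coefficients of $\chi_F$ are bounded on $\mathcal L$, and so is $HF^kG$ for each $k\geqslant0$.
\item Let $K$ lie in the closure of $\mathcal L$, and let $K'$ be a minimal realization of $K$. Then $K'$ is stabilizing and $J(K')\leqslant \bar J$. If $K\notin\cS_q$, then $K'$ has order less than $q$, and $F$ has an eigenvalue of modulus one.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:level}.
\end{proof}

\subsection{Similarity and imbalance}

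An invertible $q\times q$ matrix $S$ acts on controllers by $S\cdot K:=(SFS^{-1},SG,HS^{-1})$. This action preserves $\cS_q$ and $J$. Hence
\begin{equation}\label{eq:equiv}
\nabla J(S^{-T}\cdot K)=S\cdot\nabla J(K).
\end{equation}

\begin{definition}
The \emph{imbalance} of $K$ is $\mu(K):=F^TF-FF^T+H^TH-GG^T$.
\end{definition}

The zeros of $\mu$ are the controllers of least norm in their orbit \cite{kempf,helmke}. The imbalance will play the role that $X^TX-Y^TY$ plays for the factorization $XY^T$ in \cite{josz}.

\subsection{Gradient trajectories and descent sequences}

A \emph{gradient trajectory} is a maximal solution $K:[0,t_{\max})\to\cS_q$ of $\dot K=-\nabla J(K)$. We use two facts about a smooth bounded semi-algebraic function on a bounded open set. Its gradient trajectories have finite length \cite[Theorem 2]{kurdyka}. It also has finitely many critical values, and this second fact needs no boundedness \cite{bochnak}. For discrete methods we use the following condition from \cite{absil}.

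\begin{definition}
Given $\sigma\in(0,1]$, a sequence $(K_k)$ in $\cS_n$ is a \emph{$\sigma$-descent sequence} if $J(K_k)-J(K_{k+1})\geqslant\sigma\|\nabla J(K_k)\|\,\|K_{k+1}-K_k\|$ for all $k$.
\end{definition}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that no trajectory escapes to infinity. We then construct boundary points that trap an open set of trajectories. The condition on the dimensions, restated below, is needed only for this construction.

\begin{assumption}\label{as:dim}
Either $m\neq p$ and $n\geqslant2$, or $m=p$ and $n\geqslant p+2$.
\end{assumption}

\begin{proposition}\label{prop:bounded}
For every plant and every order $q$, each gradient trajectory in $\cS_q$ is bounded and converges. Its limit is either a critical point in $\cS_q$, or a boundary point of $\cS_q$ whose minimal realization is stabilizing and has order less than $q$.
\end{proposition}

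\begin{proof}
For a symmetric matrix $E$, the gradient of $K\mapsto\tr(E\mu(K))$ is $-2(EF-FE,EG,-HE)$. This vector is tangent to the orbit of $K$, hence orthogonal to $\nabla J(K)$. Thus $\mu$ is constant along the trajectory, while $J$ is nonincreasing.

Suppose that $\|K(t_j)\|\to\infty$ for some times $t_j$. After passing to a subsequence, $K(t_j)/\|K(t_j)\|$ converges to a triple $(F,G,H)$ of norm one. The imbalance, the matrices $HF^kG$, and the non-leading coefficients of $\chi_F$ are homogeneous polynomials of positive degree. They are bounded along the trajectory, by the above and Lemma~\ref{lem:level}(a), so they vanish at the limit. Hence $\mu(F,G,H)=0$, $HF^kG=0$ for all $k$, and $F$ is nilpotent.

Let $E$ be the orthogonal projection onto the span of the ranges of the $F^kG$. Then $FE=EFE$, $EG=G$, and $HE=0$, so that
\[
0=\tr(E\mu)=\|FE\|^2-\|EF\|^2-\|G\|^2=-\|EF(I-E)\|^2-\|G\|^2 .
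\]
Thus $G=0$, and $\tr\mu=0$ gives $H=0$. Now $F$ is normal and nilpotent, so $F=0$. This contradicts $\|(F,G,H)\|=1$.

The trajectory therefore lies in a bounded open semi-algebraic subset of $\cS_q$ on which $J$ is bounded. It has finite length, so it converges. If the limit is in $\cS_q$, then $t_{\max}=\infty$ and the limit is critical. Otherwise Lemma~\ref{lem:level}(b) applies.
\end{proof}

A trap arises when $J$ is touched from below by a function whose slope is smaller than that of $J$ at all nearby stabilizing controllers. The gap between the two functions then bounds the distance that a descent method can travel. A related failure of line search on nonsmooth convex functions is studied in \cite{asl}.

\begin{lemma}\label{lem:trap}
Let $\sigma\in(0,1]$, let $\hat K$ be a boundary point of $\cS_n$, and let $\psi$ be continuously differentiable near $\hat K$. Suppose that $\psi\leqslant J$ on $\cS_n$ near $\hat K$ and that
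\[
\liminf_{K\to\hat K}J(K)=\psi(\hat K)>J^*,\qquad \|\nabla\psi(\hat K)\|<\sigma\liminf_{K\to\hat K}\|\nabla J(K)\|,
\]
where $K$ ranges over $\cS_n$. Then there exist $\delta,\epsilon>0$ and a nonempty open set $\Omega\subset\cS_n$, on which $J$ is bounded, such that:
\begin{enumerate}[label=(\roman*)]
\item every gradient trajectory starting in $\Omega$ reaches the boundary of $\cS_n$ in finite time;
\item every $\sigma$-descent sequence starting in $\Omega$ with steps of length at most $\delta$ converges;
\item $J\geqslant J^*+\epsilon$ and $\|\nabla J\|\geqslant\epsilon$ along all these trajectories and sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose positive constants $\delta,\epsilon,\theta_1,\theta_2$ with $\theta:=\sigma\theta_2-\theta_1>0$ and $\epsilon\leqslant\theta_2$ such that the following hold. On the open ball $B(\hat K,3\delta)$ we have $\|\nabla\psi\|\leqslant\theta_1$ and $\psi\geqslant J^*+\epsilon$. At the points of $\cS_n$ in this ball we have $\|\nabla J\|\geqslant\theta_2$ and $\Phi:=J-\psi\geqslant0$. The set
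\[
\Omega:=\{K\in\cS_n\cap B(\hat K,\delta)\mid \Phi(K)<\theta\delta\}
\]
is open and nonempty, and $J$ is bounded on it.

Consider a sequence as in (ii) whose first $k$ steps have total length less than $\delta$. Then $K_0,\dots,K_{k+1}$ lie in $B(\hat K,3\delta)$, so
\[
\Phi(K_j)-\Phi(K_{j+1})\geqslant\theta\|K_{j+1}-K_j\|,\qquad j=0,\dots,k.
\]
Summing shows that the first $k+1$ steps have total length at most $\Phi(K_0)/\theta<\delta$. By induction, the sequence has finite length and stays in $B(\hat K,2\delta)$.

Along a trajectory, $\frac{d}{dt}\Phi\leqslant-\theta\|\dot K\|$ as long as it remains in $B(\hat K,3\delta)$. Its length is thus less than $\delta$, and it stays in $B(\hat K,2\delta)$. Its speed is at least $\theta_2$, so $t_{\max}\leqslant\delta/\theta_2$. By maximality, its limit is not in $\cS_n$.
\end{proof}

\begin{proposition}\label{prop:fail}
Suppose that Assumption~\ref{as:dim} holds and that $\cS_{n-1}\neq\emptyset$. Then, for every $\sigma\in(0,1]$, there exist $\hat K$ and $\psi$ satisfying the hypotheses of Lemma~\ref{lem:trap}.
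\end{proposition}

\begin{proof}
By duality we may assume that $m\geqslant p$. We append an uncontrollable state with eigenvalue one to a controller of order $n-1$, compute the nearby gradients, and then choose a basis in which they are all large.

\medskip\noindent\emph{Step 1: choice of the controller of order $n-1$.}
We first fix nonzero vectors $c\in\R^m$ and $\omega\in\R^{n-1}$. Since $\cS_{n-1}$ is open, it contains $K_1=(F_1,G_1,H_1)$ such that $(F_1,G_1)$ is controllable, $G_1$ has full rank, and $F_1$ has no eigenvalue of modulus one.

If $m=p$, take any $c\neq0$, and take $\omega\neq0$ with $G_1^T\omega=0$. This is possible because $n-1>p$. If $m>p$, take any $\omega\neq0$, and take a nonzero solution $(\bar x,c)$ of the underdetermined system
\begin{equation}\label{eq:zero}
\bar x=A\bar x+Bc,\qquad C\bar x=0 .
\end{equation}
Observability of $(C,A)$ gives $c\neq0$.

Let $\mathcal I\ni0$ be the largest open interval of values $t$ for which $(F_1,G_1,H_1+tc\omega^T)$ is stabilizing. Suppose that $J$ is constant on this segment. Since $\omega^TF_1^kG_1\neq0$ for some $k$, Lemma~\ref{lem:level}(a) shows that $\mathcal I$ is bounded. Lemma~\ref{lem:level}(b), applied at an endpoint, then gives an eigenvalue of $F_1$ of modulus one, a contradiction. After moving $H_1$ along the segment, we may thus assume that
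\[
c^TJ_H\,\omega\neq0,\qquad\text{where }(J_F,J_G,J_H):=\nabla J(K_1).
\]
In particular $K_1$ is not critical, so $J(K_1)>J^*$. Set
\[
L:=(I-F_1)^{-1}G_1,\qquad \zeta:=(I-F_1)^{-1}J_H^Tc\neq0 .
\]
If $m=p$, then $\omega^TG_1=0$ and $\omega^TJ_H^Tc\neq0$, so the matrix $(L,\zeta)$ has rank $p+1$.

\medskip\noindent\emph{Step 2: the cost near a boundary point.}
Let
\[
\bar K:=\left(\begin{pmatrix}F_1&0\\0&1\end{pmatrix},\begin{pmatrix}G_1\\0\end{pmatrix},\begin{pmatrix}H_1&c\end{pmatrix}\right).
\]
For $K=(F,G,H)$ near $\bar K$, write $(f^T,a)$ for the last row of $F$ and $g^T$ for the last row of $G$. At $\bar K$, the matrix $\cA$ is block triangular, with a stable block and the scalar block $1$. Near $\bar K$, it therefore has a simple real eigenvalue $\lambda$ close to $1$, and its other eigenvalues lie inside a fixed circle of radius $\varrho<1$. Let $\ell=(\ell_x,\ell_1,1)$ and $h$ be left and right eigenvectors for $\lambda$, with $\ell^Th=1$. These quantities are analytic in $K$.

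With $\beta:=\cB^T\ell$ and $\gamma:=\cC h$, we have
\[
\cC\cA^k\cB=E_k+\lambda^k\gamma\beta^T,\qquad E_k:=\frac1{2\pi i}\oint_{|z|=\varrho}z^kT_K(z)\,dz .
\]
The matrices $E_k$ and their derivatives are $O(\varrho^k)$. Hence $J_0:=\sum_k(\|E_k\|^2+2\lambda^k\gamma^TE_k\beta)$ is continuously differentiable on a full neighborhood of $\bar K$. There, $K$ is stabilizing if and only if $\lambda<1$, in which case $J=J_0+\|\gamma\|^2\|\beta\|^2/(1-\lambda^2)$.

At $\bar K$ we have $h=(h_x,h_1,1)$ and $\gamma=(Q^{1/2}h_x,R^{1/2}(H_1h_1+c))$. If $h_x=0$, then $h_1=F_1h_1$, so $h_1=0$. Since $c\neq0$, it follows that $\gamma\neq0$. Next, the first block of the equation $\cA^T\ell=\lambda\ell$ shows that $\beta$ lies in
\[
\{(W^{1/2}x,V^{1/2}y)\mid(\lambda I-A^T)x=C^Ty\}.
\]
This subspace has dimension $p$ by observability. Let the columns of $O(\lambda)$ be an orthonormal basis of it, smooth in $\lambda$. Define $s:=1-\lambda$ and $r:=\|\gamma\|(1+\lambda)^{-1/2}O(\lambda)^T\beta\in\R^p$. Both are smooth near $\bar K$, and
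\begin{equation}\label{eq:normal}
J=J_0+\frac{\|r\|^2}{s}\qquad\text{where }s>0 .
\end{equation}
We need three properties of these functions.
\begin{enumerate}[label=(P\arabic*)]
\item If $f=0$ and $g=0$, then $s=1-a$, $r=0$, and $J_0$ is the cost of the controller obtained by deleting the last state. Indeed, $\ell$ is then the last basis vector and $\beta=0$.
\item The functions $J_0,r,s$ are constant on the controllers $S\cdot\bar K$ with $S$ near $I$. Indeed, $T_K$ and $\lambda$ are invariant, and $\beta$ remains zero.
\item The $p\times p$ matrix $\partial r/\partial g$ is invertible at $\bar K$. To see this, let a prime denote the derivative in a direction $g'$, and suppose that $r'=0$. Then $0=\beta'=(W^{1/2}\ell_x',V^{1/2}(G_1^T\ell_1'+g'))$, so $\ell_x'=0$. Differentiating the second block of $\cA^T\ell=\lambda\ell$ gives $H_1^TB^T\ell_x'+F_1^T\ell_1'=\ell_1'$. Hence $\ell_1'=0$, and so $g'=0$.
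\end{enumerate}

\noindent\emph{Step 3: the nearby gradients.}
For $(\rho,M)\in\R^p\times\R$, let
\[
\psi_{\rho,M}:=J_0+2\rho^Tr-Ms,\qquad Z(\rho,M):=\nabla\psi_{\rho,M}(\bar K).
\]
By \eqref{eq:normal},
\begin{equation}\label{eq:minorant}
J-\psi_{\rho,M}=\frac{\|r-s\rho\|^2}{s}+(M-\|\rho\|^2)s,
\end{equation}
which is nonnegative if $s>0$ and $M\geqslant\|\rho\|^2$. Letting $a\uparrow1$ in (P1) then shows that $\liminf_{K\to\bar K}J(K)=\psi_{\rho,M}(\bar K)=J(K_1)$.

We also have $\nabla J=\nabla J_0+2(Dr)^T\rho-\|\rho\|^2\nabla s$ with $\rho=r/s$. Since $\nabla s(\bar K)\neq0$, this tends to infinity if $K\to\bar K$ and $\|\rho\|\to\infty$. Therefore
\begin{equation}\label{eq:cluster}
\text{every cluster point of $\nabla J(K)$ as $K\to\bar K$ has the form }Z(\rho,\|\rho\|^2).
\end{equation}

By (P1), there are vectors $\pi$ and $\phi$ such that
\[
Z(\rho,M)=\left(\begin{pmatrix}J_F&0\\ \pi^T&M\end{pmatrix},\begin{pmatrix}J_G\\ \phi^T\end{pmatrix},\begin{pmatrix}J_H&0\end{pmatrix}\right).
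\]
For any $d\in\R^{n-1}$, the similarity $\left(\begin{smallmatrix}I&0\\td^T&1\end{smallmatrix}\right)$ moves $\bar K$ with velocity $f'=(F_1-I)^Td$, $g'=G_1^Td$, $H_1'=-cd^T$, and leaves its other entries fixed. By (P2), $Z(\rho,M)$ is orthogonal to this velocity. Thus $(F_1-I)\pi+G_1\phi-J_H^Tc=0$, that is,
\[
\pi=L\phi-\zeta .
\]
By (P3), the map $(\rho,M)\mapsto(\phi,M)$ is an affine bijection of $\R^{p+1}$. Let $\mathcal U$ be the image of the open set $\{M>\|\rho\|^2\}$. Its boundary $\partial\mathcal U$ is the image of $\{M=\|\rho\|^2\}$.

\medskip\noindent\emph{Step 4: choice of the basis.}
Suppose that $(\phi_0,M_0)\in\mathcal U$ and $e\in\R^{n-1}$ satisfy
\begin{equation}\label{eq:e}
(M_0I-J_F^T)e=\zeta-L\phi_0 .
\end{equation}
For $\kappa,\tau\geqslant1$, let $S:=\diag(\kappa^{-1}I,\tau)\left(\begin{smallmatrix}I&0\\-e^T&1\end{smallmatrix}\right)$. Direct multiplication gives
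\begin{equation}\label{eq:SZ}
S\cdot Z=\left(\begin{pmatrix}J_F&0\\ \kappa\tau\,\tilde\pi^T&M\end{pmatrix},\begin{pmatrix}\kappa^{-1}J_G\\ \tau(\phi-J_G^Te)^T\end{pmatrix},\begin{pmatrix}\kappa J_H&0\end{pmatrix}\right),
\end{equation}
where, by \eqref{eq:e},
\[
\tilde\pi=\pi+(MI-J_F^T)e=L(\phi-\phi_0)+(M-M_0)e .
\]
Let $Z_0=Z(\rho_0,M_0)$ correspond to $(\phi_0,M_0)$. We claim that the parameters can be chosen so that
\begin{equation}\label{eq:gap}
\|S\cdot Z_0\|<\sigma\inf_{\rho}\|S\cdot Z(\rho,\|\rho\|^2)\| .
\end{equation}
In both cases below, we use that $(\phi_0,M_0)$ is at positive distance from $\partial\mathcal U$.

Suppose that $m=p$. Take any $(\phi_0,M_0)\in\mathcal U$ and let $e(M):=(MI-J_F^T)^{-1}(\zeta-L\phi_0)$. As $M\to\infty$, we have $Me(M)\to\zeta-L\phi_0$, so $(L,e(M))$ has rank $p+1$ for large $M$. Since $e(M)$ is rational, this holds for all but finitely many $M$. After changing $M_0$ slightly, $e:=e(M_0)$ satisfies \eqref{eq:e} and $(L,e)$ is injective. Thus $\|\tilde\pi\|$ is bounded away from zero on $\partial\mathcal U$. Take $\kappa=\tau$. By \eqref{eq:SZ}, the left side of \eqref{eq:gap} is $O(\tau)$ and the right side is at least a positive multiple of $\tau^2$. So \eqref{eq:gap} holds for large $\tau$.

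Suppose that $m>p$. By \eqref{eq:zero}, the right eigenvector at $\bar K$ is $h=(\bar x,0,1)$. Hence $\partial\lambda/\partial g=C\bar x=0$, and $\phi$ is an invertible affine function of $\rho$ alone. For large $M_0$, let
\[
e:=(M_0I-J_F^T+LJ_G^T)^{-1}\zeta\neq0,\qquad\phi_0:=J_G^Te .
\]
Then \eqref{eq:e} holds. As $M_0\to\infty$, we have $\phi_0\to0$, so $\rho_0$ stays bounded and eventually $(\phi_0,M_0)\in\mathcal U$. Fix such an $M_0$ and take $\kappa=1$. The left side of \eqref{eq:gap} does not depend on $\tau$. The pair $(\tilde\pi,\phi-\phi_0)$ is an injective linear function of $(\phi-\phi_0,M-M_0)$, so the right side is at least a positive multiple of $\tau$. Again \eqref{eq:gap} holds for large $\tau$.

Finally, set $\hat K:=S^{-T}\cdot\bar K$ and $\psi(K):=\psi_{\rho_0,M_0}(S^T\cdot K)$, so that $\nabla\psi(\hat K)=S\cdot Z_0$. The hypotheses of Lemma~\ref{lem:trap} on values follow from \eqref{eq:minorant} and the sentence after it. The hypothesis on gradients follows from \eqref{eq:equiv}, \eqref{eq:cluster}, and \eqref{eq:gap}.
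\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (a) implies (b). If (c) fails, then Proposition~\ref{prop:fail} and Lemma~\ref{lem:trap} give a nonempty open set of initial points from which the cost stays above $J^*+\epsilon$. Thus (b) implies (c).

Assume (c). Then $\cS_q=\emptyset$ for all $q<n$. By Proposition~\ref{prop:bounded}, every gradient trajectory in $\cS_n$ converges to a critical point in $\cS_n$. Its minimal realization is stabilizing by Lemma~\ref{lem:level}(b), so it has order $n$. The limit is therefore minimal, and it is optimal by Lemma~\ref{lem:minimal}.
\end{proof}

\begin{remark}[Dimensions]
Assumption~\ref{as:dim} excludes plants with one state and square plants with $n\leqslant p+1$. For these, (c) still implies (a), but we do not decide whether (b) holds when (c) fails.
\end{remark}

\begin{remark}[Initialization]
When (c) fails, every random initialization with a positive density on $\cS_n$ fails with positive probability. This probability may be small, since the similarity in Step 4 is ill-conditioned. We make no claim about initial points with small imbalance.
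\end{remark}

\section{Applications}\label{sec:app}

The four subsections below treat the four items of Corollary~\ref{cor:main} in order.

\subsection{Stable, multivariable, and integrating plants}\label{sec:plants}

Condition (c) does not involve the weights or the covariances, and it can often be checked by hand.

\begin{proposition}\label{prop:plants}
Let $n\geqslant2$. The set $\cS_{n-1}$ is nonempty if $A$ is stable. It is nonempty for almost every $(A,B,C)$ if $\max\{m,p\}\geqslant2$. It is empty if $\bP(z)=(z-\alpha)^{-n}$ with $|\alpha|\geqslant1$.
\end{proposition}

\begin{proof}
If $A$ is stable, then the zero controller is stabilizing.

For the second claim, assume by duality that $p\geqslant2$. Keep only the first input and the first two outputs, so that $\bP=(b_1,b_2)^T/\chi_A$. Any row $(\nu_1,\nu_2)/(z^{n-1}+\nu_0)$ with $\deg\nu_i\leqslant n-2$ has a realization of order $n-1$ with $\chi_F=z^{n-1}+\nu_0$. By \eqref{eq:det},
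\[
\chi_\cA=z^{n-1}\chi_A+(\chi_A\nu_0-b_1\nu_1-b_2\nu_2).
\]
The term in parentheses is a linear map of $(\nu_0,\nu_1,\nu_2)$ into the polynomials of degree at most $2n-2$. It is onto when $(\chi_A,b_1,b_2)=(z^n,1,z)$. Its coefficients are polynomial in $(A,B,C)$, so it is onto for almost every plant. We can then achieve $\chi_\cA=z^{2n-1}$.

For the last claim, any controller of order $n-1$ gives $\chi_\cA=(z-\alpha)^n\chi_F-\nu$ with $\deg\nu\leqslant n-2$. The derivative of order $n-1$ of $\chi_\cA$ thus vanishes at $\alpha$. By the Gauss--Lucas theorem, the roots of $\chi_\cA$ cannot all lie in the open unit disk.
\end{proof}

Together with Theorem~\ref{thm:main}, Proposition~\ref{prop:fail}, and Lemma~\ref{lem:trap}, this proves Example~\ref{eg:chain} and the first item of Corollary~\ref{cor:main}.

\subsection{Gradient method with line search}

The experiments in \cite{tang} use the gradient method with an Armijo rule:
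\begin{equation}\label{eq:armijo}
K_{k+1}=K_k-\eta_k\nabla J(K_k)\in\cS_n,\qquad J(K_{k+1})\leqslant J(K_k)-\sigma\eta_k\|\nabla J(K_k)\|^2 .
\end{equation}
In contrast with the regulator \cite{fazel}, small steps do not restore convergence.

\begin{proposition}
Suppose that Assumption~\ref{as:dim} holds and that $\cS_{n-1}\neq\emptyset$. For every $\sigma\in(0,1)$, there exist $\bar\eta,\epsilon>0$ and a nonempty open set $\Omega\subset\cS_n$ with the following property. Every sequence satisfying \eqref{eq:armijo} with $K_0\in\Omega$ and $0<\eta_k\leqslant\bar\eta$ converges, while $J(K_k)\geqslant J^*+\epsilon$ and $\|\nabla J(K_k)\|\geqslant\epsilon$ for all $k$.
\end{proposition}

\begin{proof}
Take $\Omega,\delta,\epsilon$ from Proposition~\ref{prop:fail} and Lemma~\ref{lem:trap}. By \eqref{eq:armijo}, the sequence is a $\sigma$-descent sequence and $\|K_{k+1}-K_k\|^2\leqslant\bar\eta J(K_0)/\sigma$. It suffices to take $\bar\eta:=\sigma\delta^2/\sup_\Omega J$.
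\end{proof}

Multiplying $Q$ and $R$ by a constant amounts to rescaling the step sizes. Backtracking from any prescribed trial step therefore fails on $\Omega$ for all sufficiently small multiples of the weights.

\subsection{Absence of spurious local minima}

The failure above is not caused by a local minimum. To show this, we examine the effect of one extra state. For $K\in\cS_q$, $\lambda\in(-1,1)$, $d\in\R^{q+p}$, and $e\in\R^{q+m}$, let $K[\lambda,d,e]$ be the following controller of order $q+1$. It has a new scalar state $\eta_{t+1}=\lambda\eta_t+d^T(\xi_t,y_t)$, and $e\eta_t$ is added to $(\xi_{t+1},u_t)$. The next lemma is a variant of the tests in \cite{tang,escape,lini}, and it rests on the convexity behind the Youla parametrization \cite{zhou}.

\begin{lemma}\label{lem:grow}
Let $K\in\cS_q$ with $q<n$. There is a matrix function $\Gamma$, analytic on $(-1,1)$, such that for each $\lambda$
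\[
J(K[\lambda,d,e])=J(K)+2e^T\Gamma(\lambda)d+O(\|d\|^2\|e\|^2)\qquad\text{as }\|d\|\|e\|\to0 .
\]
Moreover, $K$ is optimal if and only if $\Gamma$ vanishes identically.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:grow}.
\end{proof}

\begin{proposition}
Every local minimum of $J$ in $\cS_n$ is optimal.
\end{proposition}

\begin{proof}
Let $K$ be a local minimum. By Lemma~\ref{lem:minimal} and duality, we may assume that $(F,G)$ is not controllable. After a similarity,
\[
K=\left(\begin{pmatrix}F_1&F_{12}\\0&N\end{pmatrix},\begin{pmatrix}G_1\\0\end{pmatrix},\begin{pmatrix}H_1&H_2\end{pmatrix}\right),
\]
where $N$ is stable and $K_1:=(F_1,G_1,H_1)$ is stabilizing of order less than $n$.

As in \cite{laurent}, we move along a level set. Let $N$ range over all stable matrices, and let $F_{12}$ and $H_2$ range over all matrices. This gives a connected family of stabilizing controllers, all of cost $J(K_1)$. Its members near $K$ are local minima, so $\nabla J$ vanishes at them. By analyticity, $\nabla J$ vanishes on the whole family. Take $N=\lambda I$ and $\binom{F_{12}}{H_2}=(e,0,\dots,0)$. Lemma~\ref{lem:grow}, applied to $K_1$, gives $e^T\Gamma(\lambda)d=0$ for all $\lambda,d,e$. Hence $J(K)=J(K_1)=J^*$.
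\end{proof}

\subsection{Deleting and adding states}

Proposition~\ref{prop:bounded} says that a trajectory can leave $\cS_q$ only by making some controller states redundant. This suggests the following procedure, started from any $K\in\cS_q$ with $q\leqslant n$. A stabilizing controller of order zero counts as critical.
\begin{enumerate}
\item Follow the gradient trajectory from $K$ to its limit, and replace $K$ by a minimal realization of the limit.
\item If the order has decreased, return to step 1.
\item If $K$ has order $n$, or if $\Gamma$ vanishes identically, stop. Otherwise replace $K$ by any stabilizing $K[\lambda,d,e]$ of smaller cost, and return to step 1.
\end{enumerate}
By Lemma~\ref{lem:grow}, almost every $(\lambda,d,e)$ works in step 3 once $d$ is multiplied by a small scalar of the right sign.

\begin{proposition}
For every plant, the procedure stops at an optimal controller after at most $(n+1)N$ trajectories, where $N<\infty$ is the number of critical values of $J$ on $\cS_0\cup\dots\cup\cS_n$.
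\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bounded} and Lemma~\ref{lem:level}(b), step 1 returns a stabilizing controller and does not increase the cost. Step 3 is reached after at most $n+1$ consecutive trajectories, at a minimal critical point. The costs at successive visits to step 3 are strictly decreasing critical values, so there are at most $N$ visits. The final controller is optimal by Lemmas~\ref{lem:minimal} and~\ref{lem:grow}.
\end{proof}

This descent through finitely many critical values adapts the proof of \cite[Theorem 1]{josz}. The procedure uses exact limits of trajectories, and we claim no bound on its running time.

\appendix

\section{Proof of Lemma~\ref{lem:minimal}}\label{app:minimal}

We first note that $(\cA,\cB,\cC)$ is controllable and observable whenever $K$ is minimal. Indeed, if a left eigenvector $(\ell_x,\ell_\xi)$ of $\cA$ annihilates $\cB$, then $\ell_x=0$. So $\ell_\xi$ is a left eigenvector of $F$ that annihilates $G$, which is impossible. Observability follows by duality.

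Let $K\in\cS_n$ be minimal and critical. The solutions of $X=\cA X\cA^T+\cB\cB^T$ and $Y=\cA^TY\cA+\cC^T\cC$ are then positive definite. With $N:=Y\cA X$, the equation $\nabla J(K)=0$ reads, in blocks,
\begin{equation}\label{eq:crit}
N_{22}=0,\qquad N_{21}C^T+Y_{22}GV=0,\qquad B^TN_{12}+RHX_{22}=0 .
\end{equation}
Since $YX=N\cA^T+Y\cB\cB^T$, it follows that $Y_{21}X_{12}+Y_{22}X_{22}=0$. Thus $X_{12}$ is invertible. After the similarity $X_{12}X_{22}^{-1}$, we have $X_{12}=X_{22}$, and hence $Y_{21}=-Y_{22}$.

Let $P:=(I,-I)X(I,-I)^T\succ0$ and $\Pi:=(I,I)Y(I,I)^T\succ0$. The equations \eqref{eq:crit} become
\[
F=A+BH-GC,\quad (GC-A)PC^T+GV=0,\quad B^T\Pi(A+BH)+RH=0 .
\]
The two Lyapunov equations then yield
\begin{align*}
P&=(A-GC)P(A-GC)^T+W+GVG^T,\\
\Pi&=(A+BH)^T\Pi(A+BH)+Q+H^TRH .
\end{align*}
So $P$ and $\Pi$ are the positive definite solutions of the two Riccati equations, $G$ and $H$ are the associated gains, and $K$ is the classical optimal controller.

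\section{Proof of Lemma~\ref{lem:level}}\label{app:level}

(a) Let $\bU$ be the closed-loop transfer function from $v$ to $u$. Since $R^{1/2}\bU V^{1/2}$ is a block of $T_K$, the coefficients of $\bU$ as a power series in $z^{-1}$ are bounded on $\mathcal L$. We have $\bK=\bU(I+\bP\bU)^{-1}$, and $\bP\bU$ has no constant term. Each coefficient $HF^kG$ of $\bK$ is therefore a polynomial in finitely many coefficients of $\bU$, so it is bounded. By \eqref{eq:det},
\[
\det(I-z^{-1}F)=\frac{\det(I-z^{-1}\cA)}{\det(I-z^{-1}A)\det(I-\bP\bK)} .
\]
The numerator has bounded coefficients because $\cA$ is stable. The denominator has constant term one, and each of its coefficients is bounded. The coefficients of $\chi_F$ are thus bounded.

(b) The matrices $\cC\cA^k\cB$ are continuous in the controller, and they are the same for $K$ and $K'$. By Fatou's lemma, $\sum_k\|\cC\cA^k\cB\|^2\leqslant \bar J$ for $K'$. The closed loop of $K'$ is controllable and observable by Appendix~\ref{app:minimal}, so it is stable, and $J(K')\leqslant \bar J$.

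Suppose that $K\notin\cS_q$. Then $K$ is not similar to $K'$, so $K'$ has smaller order. The closed loop of $K$ has spectral radius one. By \eqref{eq:det}, $\chi_{\cA}\chi_{F'}=\chi_{\cA'}\chi_F$, where primes refer to $K'$. A root of $\chi_\cA$ of modulus one is therefore a root of $\chi_F$.

\section{Proof of Lemma~\ref{lem:grow}}\label{app:grow}

In the closed loop of $K$, add an input to $(\xi_{t+1},u_t)$ and observe $o_t:=(\xi_t,y_t)$. Let $T_{12}$ and $T_{22}$ be the transfer functions from this input to $(Q^{1/2}x,R^{1/2}u)$ and to $o$. Let $T_{21}$ be the one from the normalized noise to $o$. All three are stable.

When $\|d\|\|e\|$ is small, $K[\lambda,d,e]$ is stabilizing. Its closed-loop transfer function is $T_K+T_{12}\Delta(I-T_{22}\Delta)^{-1}T_{21}$ with $\Delta=ed^T/(z-\lambda)$. Define a bounded sequence of matrices $\Gamma_k$ by
\[
\langle\Gamma_k,E\rangle=\langle T_K,\,z^{-k}T_{12}ET_{21}\rangle_{\mathcal H_2}\quad\text{for all matrices }E .
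\]
The expansion then holds with $\Gamma(\lambda):=\sum_{k\geqslant1}\lambda^{k-1}\Gamma_k$. If $K$ is optimal, it forces $\Gamma=0$.

Conversely, suppose that every $\Gamma_k$ vanishes, and let $K'\in\cS_n$. Drive both closed loops from rest with the same noise. Let $\tilde x:=x'-x$ and $\tilde u:=u'-u=H'\xi'-H\xi$. Then
\[
\begin{pmatrix}\tilde x_{t+1}\\ \xi'_{t+1}\end{pmatrix}=\cA'\begin{pmatrix}\tilde x_t\\ \xi'_t\end{pmatrix}+\begin{pmatrix}-BH\xi_t\\G'y_t\end{pmatrix},\qquad \xi_t=(F,G)\,o_{t-1}.
\]
Hence $(-GC\tilde x,\tilde u)=\Delta o$ for a stable strictly proper $\Delta=\sum_{k\geqslant1}\Delta_kz^{-k}$. Feeding this signal into the noise-free closed loop of $K$ produces the plant state $\tilde x$, the controller state $0$, and the control $\tilde u$. So $T_{K'}-T_K=T_{12}\Delta T_{21}$, and
\[
\langle T_K,T_{K'}-T_K\rangle_{\mathcal H_2}=\sum_{k\geqslant1}\langle\Gamma_k,\Delta_k\rangle=0 .
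\]
Therefore $J(K')\geqslant J(K)$, and $K$ is optimal.

\section{Proof of Theorem~\ref{thm:main} in continuous time}\label{app:cont}

Here a matrix is stable if its eigenvalues have negative real part, and $J(K)=\int_0^\infty\|\cC e^{t\cA}\cB\|^2dt$. Lemma~\ref{lem:minimal} is proved in this setting in \cite{tang}. Lemma~\ref{lem:level}(b) holds with the same proof, with the imaginary axis in place of the unit circle.

In the proof of Proposition~\ref{prop:fail}, append the eigenvalue $0$ instead of $1$. Accordingly, replace $I-F_1$ by $-F_1$, the first equation of \eqref{eq:zero} by $A\bar x+Bc=0$, and the circle $|z|=\varrho$ by a contour in the open left half-plane. Then $J=J_0+\|\gamma\|^2\|\beta\|^2/(-2\lambda)$. Thus \eqref{eq:normal} holds with $s:=-\lambda$ and $r:=\|\gamma\|O(\lambda)^T\beta/\sqrt2$, and the rest of Steps 2--4 is unchanged. It remains to replace the two uses of Lemma~\ref{lem:level}(a).

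In Step 1, we need $\mathcal I\neq\R$ when $J$ is constant on the segment. Suppose that $\mathcal I=\R$. The polynomial $\chi_\cA$ is affine in $t$ and has positive coefficients for all $t$, so it is constant. Then $T_K$ is polynomial in $t$ and has constant $\mathcal H_2$ norm, so it is constant. Hence $\bK=\bU(I+\bP\bU)^{-1}$ is constant. This contradicts $\omega^TF_1^kG_1\neq0$ for some $k$.

For (c)$\Rightarrow$(a), we need Lemma~\ref{lem:level}(a) only when $q=n$ and (c) holds. Let $(K_j)$ be a sequence in $\mathcal L$. By (c), each $K_j$ is minimal. Along a subsequence, $T_{K_j}$ converges weakly in $\mathcal H_2$, and hence locally uniformly on the right half-plane. Moreover, $T_{K_j}(z)=O((\operatorname{Re}z)^{-1/2})$ uniformly in $j$. So $\bK_j=\bU_j(I+\bP\bU_j)^{-1}$ converges locally uniformly on a half-plane $\operatorname{Re}z>z_0$ to a function $\bK$ that vanishes at $+\infty$.

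Fix a real $z_1>z_0$. The block Hankel matrices of the Taylor coefficients of $\bK_j$ at $z_1$ have rank at most $n$, and so do their limits. Thus $\bK$ is rational, strictly proper, and of McMillan degree at most $n$. Its closed-loop transfer function lies in $\mathcal H_2$, so its minimal realization is stabilizing. By (c), its degree is exactly $n$. The realization computed from a fixed nonsingular $n\times n$ Hankel minor depends continuously on the Taylor coefficients. Hence the $K_j$ converge up to similarity. Since $\chi_F$ and $HF^kG$ are invariant under similarity, they converge along the subsequence. They are therefore bounded on $\mathcal L$.

\end{document}
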